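\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Pl}{\mathcal{P}}

\title[Mazur corks from Bing's houses]
{Mazur corks from Bing's houses and universality up to blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit sequence $T_1,T_2,\dots$ of Stein corks of Mazur type whose
shadows are Bing's houses with $2,4,\dots$ storeys. If two closed simply connected
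4-manifolds with $b^+>0$ become diffeomorphic after one stabilization, then for every
large $m$ they differ, after blowing up, by a single twist along $T_m$. A larger explicit
family of corks does the same for every exotic pair of closed simply connected
4-manifolds. Without blowing up, we show that an exotic structure on an indefinite
4-manifold with no 1-handles disappears after one stabilization if and only if it is
supported in a Mazur manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Any two homeomorphic closed simply connected smooth 4-manifolds differ by a
\emph{cork twist}: a compact contractible submanifold is cut out and put back by an
involution of its boundary. This is the cork theorem of Curtis, Freedman, Hsiang and
Stong \cite{CFHS96} and Matveyev \cite{Mat96}. Akbulut and Matveyev \cite{AM98} showed that
the submanifold can be taken to be Stein. The proofs say little about what the cork looks
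like, since it is assembled from the handles of the given manifolds. The corks met in
examples are much simpler. Akbulut's first cork \cite{Akb91} and the corks $W_n$ of Akbulut
and Yasui \cite{AY08} are \emph{Mazur manifolds}, with one handle of each index $0$, $1$
and $2$. This leaves two questions. Can the corks in the cork theorem be taken from an
explicit list? Can they be taken to be Mazur manifolds? Ladu showed that the corks $W_n$ do
not relate all exotic pairs \cite{Lad23}. He also studied \emph{protocorks} \cite{Lad22},
which are explicit and do relate all exotic pairs, but are not contractible.

Turaev's shadows \cite{Tur94} give a way of listing contractible 4-manifolds. A shadow is a
2-dimensional polyhedron whose regions carry numbers called gleams, and the least number
of true vertices of a shadow is the \emph{shadow complexity} of the manifold. Naoe
\cite{Nao15} found infinitely many corks of shadow complexity one. He also studied the
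manifolds $B(l,m,n)$ whose shadow is Bing's house \cite{Bin64}, with gleams $m,n$ on the two
walls and gleam $l$ on the remaining region. He proved that $B(0,m,n)$ is a cork when $m$
and $n$ are negative.

In this paper we show that, up to blow-up, the first question has a positive answer and the
second is equivalent to a question about stabilization. The corks that do the work are
obtained by adding storeys to Bing's house. Take the cylinder $S^1\times[0,2m]$ and the
floors $D^2\times\{l\}$, $l=0,\dots,2m$. For $l=1,\dots,2m$ let $d_l\subset D^2$ be a small
disk centered at $((-1)^l/2,0)$, and let $e_l$ be the radial segment from $d_l$ to $S^1$.
Remove $\Int d_l\times\{l-1,l\}$, and add the chimney $\partial d_l\times[l-1,l]$ and the
wall $e_l\times[l-1,l]$. We call the resulting polyhedron $\mathcal B_m$ the \emph{Bing
tower} with $2m$ storeys. Let $T_m$ be the 4-manifold with shadow $\mathcal B_m$, with gleam
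$-1$ on the walls and gleam $0$ on all other regions. Thus $\mathcal B_1$ is Bing's house and
$T_1=B(0,-1,-1)$.

\begin{theorem}\label{thm:tower}
For every $m\ge1$ the pair $(T_m,\tau)$ is a cork of Mazur type, with shadow complexity at
most $4m-2$.
\end{theorem}

The involution $\tau$ is constructed in Section~\ref{sec:proofs}. We write
$X_{(k)}=X\# k\CPb$ for the $k$-fold blow-up of $X$. We say that $X'$ is a modification of
$X$ \emph{supported in} a compact contractible submanifold $W\subset X$ if there is a
contractible $W'$ with $\partial W'=\partial W$ such that
\[
X'\cong (X\setminus\Int W)\cup W'\qquad\text{and}\qquad W'\cup -W\cong S^4 .
\]
The second condition only excludes the insertion of an exotic 4-sphere. Our main result is
the following.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be closed simply connected 4-manifolds with $b^+(X)>0$. The following are
equivalent.
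\begin{enumerate}
\item $X_{(k)}\#\CP\cong X'_{(k)}\#\CP$ for some $k$.
\item For every sufficiently large $m$ there is $k_0$ such that, for all $k\ge k_0$, the
manifold $X'_{(k)}$ is obtained from $X_{(k)}$ by a twist along $(T_m,\tau)$.
\item For some $k$, the manifold $X'_{(k)}$ is a modification of $X_{(k)}$ supported in a
Mazur manifold.
\end{enumerate}
\end{theorem}

Condition (1) holds whenever $X\#(S^2\times S^2)\cong X'\#(S^2\times S^2)$. One stabilization
is not always enough for manifolds with boundary \cite{Kan22}, but we know of no closed
simply connected exotic pair for which it fails; see also \cite{Zha26}. If $b^+>1$ and $X$,
$X'$ are distinguished by their Seiberg--Witten invariants, then so are their blow-ups, so
the twist in (2) does change the smooth structure. Combining Theorem~\ref{thm:main} with the
dissolution theorems of \cite{Moi77,MM80} and \cite{Akb02,Auc03,BS13} gives the following.

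\begin{corollary}\label{cor:examples}
Let $X$ be a simply connected elliptic surface, a complete intersection surface, or a knot
surgery $E(q)_K$. For every large $m$ and every $k$ that is large in terms of $m$, the
manifold $X_{(k)}$ is obtained from $b^+(X)\CP\#(b^-(X)+k)\CPb$ by a single twist along
$T_m$.
\end{corollary}

Next we consider arbitrary exotic pairs. In Section~\ref{sec:proofs} we define explicit
contractible manifolds $C(n,m,r)$, for $n,m,r\ge1$, each with a boundary involution $\tau$.
They have $n$ 1-handles and $n$ 2-handles, and $C(1,m,1)=T_m$.

\begin{theorem}\label{thm:general}$ $
\begin{enumerate}
\item The pair $(C(n,m,r),\tau)$ is a cork when $r$ is large in terms of $n$ and $m$.
\item Let $X$ and $X'$ be homeomorphic closed simply connected 4-manifolds. There is $n\ge1$
with the following property: if $m$, then $r$, and then $k$ are chosen large enough,
$X'_{(k)}$ is obtained from $X_{(k)}$ by a twist along $(C(n,m,r),\tau)$.
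\item Suppose $b^+(X)>0$. An integer $n\ge1$ has the property in \emph{(2)} if and only if
$X_{(k)}\# n\CP\cong X'_{(k)}\# n\CP$ for some $k$. This holds if and only if some $X'_{(k)}$
is a modification of $X_{(k)}$ supported in a contractible manifold with at most $n$
1-handles and no 3-handles.
\end{enumerate}
\end{theorem}

So these corks relate all exotic pairs up to blow-up, and for $b^+>0$ they do so with the
fewest possible 1-handles. The blow-ups cannot be omitted from Theorems~\ref{thm:main}(2)
and~\ref{thm:general}(2); see Proposition~\ref{prop:needed}. If we give up the explicit list
and the involution, we can do without them.

\begin{theorem}\label{thm:noblowup}
Let $X$ be a closed simply connected indefinite 4-manifold that has a handle decomposition
without 1-handles, and let $X'$ be a closed simply connected 4-manifold not diffeomorphic to
$X$. Then $X\#(S^2\times S^2)\cong X'\#(S^2\times S^2)$ if and only if $X'$ is a modification
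of $X$ supported in a Mazur type manifold.
\end{theorem}

This applies to $a\CP\# b\CPb$ and $a(S^2\times S^2)$ with $a,b\ge 1$, and to the elliptic
surfaces $E(q)$ \cite{GS99}. For these manifolds, asking whether one stabilization is always
enough is the same as asking whether Mazur manifolds support all their exotic structures. For
example, every exotic knot surgery on $E(q)$ is supported in a Mazur type manifold.

Section~\ref{sec:prelim} recalls shadows, corks and the middle levels of $h$-cobordisms, and
Section~\ref{sec:proofs} contains the proofs. Like the proofs of the cork theorem
\cite{CFHS96,Mat96,Kir96}, ours start from the spheres in a middle level and use Casson's
finger moves \cite{Cas86}. The point of blowing up is that it turns immersed Whitney disks
into embedded ones and changes only their framings. These framings are the gleams of the
walls, and they affect neither the homotopy type nor the number of handles of the cork. To
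make all the gleams $-1$ we use the familiar splitting of Whitney disks; see \cite{ST04}.
Theorem~\ref{thm:noblowup} uses the normal form for surfaces of \cite{KSS82,HKM20}.

\section{Preliminaries}
\label{sec:prelim}

All manifolds are smooth and oriented, and diffeomorphisms preserve orientations. We write
$\nu S$ for a tubular neighborhood of $S$.

\subsection{Shadows}

A \emph{shadow} of a compact 4-manifold $W$ is a locally flat simple polyhedron onto which
$W$ collapses. The polyhedron and the gleams of its regions determine $W$ \cite{Tur94}. We
need two standard facts.
\begin{enumerate}
\item[(S1)] If $K$ is a simple spine of an orientable 3-manifold $Y$, then $K$ with all
gleams zero is a shadow of $Y\times I$.
\item[(S2)] A neighborhood of a disk in a region is a 2-handle. Adding $g$ to its framing
adds $g$ to the gleam of the region.
\end{enumerate}

\subsection{Mazur manifolds and corks}

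\begin{definition}
A \emph{Mazur manifold} is a contractible 4-manifold obtained from $S^1\times B^3$ by
attaching one 2-handle. It is of \emph{Mazur type} if its boundary is not $S^3$.
\end{definition}

By Property R \cite{Gab87}, a Mazur manifold with boundary $S^3$ is the 4-ball.

\begin{definition}
A \emph{cork} is a contractible Stein domain $C$ with an involution $\tau$ of $\partial C$
that extends to a homeomorphism of $C$ but not to a diffeomorphism. For $C\subset X$, the
\emph{twist} of $X$ along $(C,\tau)$ is $(X\setminus\Int C)\cup_\tau C$.
\end{definition}

The extension to a homeomorphism always exists, by Freedman's work \cite{Fre82}. A
2-handlebody is Stein if its 2-handles are attached to the standard contact boundary of the
1-handlebody along a Legendrian link, each with framing at most $tb-1$ \cite{Eli90,Gom98}. In
Gompf's standard form, $tb$ is the writhe minus the number of left cusps. A Stein domain
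contains no embedded sphere of square $-1$ \cite{LM98}.

\subsection{Middle levels of $h$-cobordisms}

\begin{definition}
Let $X$ and $X'$ be closed and simply connected. A \emph{middle level of size $n$} for
$(X,X')$ is a triple $(Z,A,B)$. Here $Z$ is a closed simply connected 4-manifold, and each of
$A=A_1\cup\dots\cup A_n$ and $B=B_1\cup\dots\cup B_n$ is a union of disjoint embedded spheres
of square zero. We require that surgery on $A$ gives $X$, that surgery on $B$ gives $X'$, and
that the matrix $(A_i\cdot B_j)$ is unimodular.
\end{definition}

The manifold $Z\setminus\nu A$ is the complement of $n$ circles in $X$, so it is simply
connected. The same holds for $Z\setminus \nu B$. We may isotope $A$ and $B$ separately. We
may also slide the $B_j$ over each other, and so make $(A_i\cdot B_j)$ any unimodular matrix.
The first lemma is due to Wall.

\begin{lemma}\label{lem:wall}
If $X$ and $X'$ are homeomorphic, they have a middle level of some size $n\ge1$. If $X$ is
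indefinite and $X\# n(S^2\times S^2)\cong X'\# n(S^2\times S^2)$ with $n\ge 1$, they have one
of size $n$ in which $Z=X\# n(S^2\times S^2)$ and $A_i$ is the sphere $S^2\times\{pt\}$ of
the $i$-th summand.
\end{lemma}

\begin{proof}
Homeomorphic $X$ and $X'$ are $h$-cobordant \cite{Wal64b}, and the $h$-cobordism has a
decomposition with only 2- and 3-handles. This gives the first claim.

In the second case, let $B'_j\subset Z$ be the spheres $S^2\times\{pt\}$ of the splitting
$Z\cong X'\# n(S^2\times S^2)$. The intersection forms of $X$ and $X'$ are indefinite with the
same rank, signature and parity, so they are isomorphic. Hence some automorphism of the form
of $Z$ sends $[B_j']$ to the class of $\{pt\}\times S^2$ in the $j$-th summand of the first
splitting, for all $j$. It is induced by a diffeomorphism $\phi$ of $Z$
\cite[Theorem 2]{Wal64a}. Put $B_j=\phi(B'_j)$.
\end{proof}

The next lemma is due to Casson \cite{Cas86}.

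\begin{lemma}\label{lem:finger}
After finger moves of $B$ through $A$, the complement $Z\setminus(A\cup B)$ is simply
connected. It stays so under further finger moves.
\end{lemma}

\begin{proof}
Let $G=\pi_1(Z\setminus(A\cup B))$. The form on the span of the $2n$ spheres is unimodular,
so $G$ is perfect. Since $Z\setminus B$ is simply connected, $G$ is generated by finitely many
conjugates of meridians of $A$. Likewise it is generated by finitely many conjugates of
meridians of $B$. A finger move replaces $G$ by the quotient in which a chosen conjugate of
the first kind commutes with a chosen conjugate of the second kind. After finitely many moves
the group is abelian, hence trivial.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $Q\subset Z$ be a 4-ball that contains $A\cap B$ in its interior and meets each $A_i$ and
each $B_j$ in one properly embedded disk. Put $V=Q\cup\nu A\cup\nu B$, and let $V_A$ and $V_B$
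be obtained from $V$ by surgery on $A$ and on $B$. Then $V_A\subset X$ and
$X'\cong(X\setminus\Int V_A)\cup V_B$. If the disks $A_i\cap Q$ form a trivial system, then
$V_A$ has one 0-handle, $n$ 1-handles and $n$ 2-handles, and $V_B\cup -V_A\cong S^4$.
\end{lemma}

\begin{proof}
The first claim holds because both surgeries take place in $V$. The manifold $V$ is $Q$ with
0-framed 2-handles $h_A$ and $h_B$ attached along $L_A=A\cap\partial Q$ and
$L_B=B\cap\partial Q$. So
\[
V_A=(Q\setminus\nu A)\cup h_B,\qquad V_B=(Q\setminus\nu B)\cup h_A .
\]
If $A\cap Q$ is trivial, then $Q\setminus\nu A\cong\natural_n(S^1\times B^3)$. Turned upside
down, $V_A$ consists of 2-handles along the 0-framed meridians of $L_B$, $n$ 3-handles and a
4-handle. These 2-handles turn $Q\setminus\nu B$ back into $Q$. Therefore $V_B\cup-V_A$ is
$Q\cup h_A\cong\natural_n(S^2\times D^2)$ together with 3-handles and a 4-handle. This is
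$S^4$ by \cite{LP72}.
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that $X'$ is a modification of $X$ supported in a contractible manifold $W$ with one
0-handle, $n$ 1-handles and no 3-handles. Then
$X\# n(S^2\times S^2)\cong X'\# n(S^2\times S^2)$.
\end{lemma}

\begin{proof}
Write $S^4=W'\cup-W$. Attach $W\times[-1,1]$ to the top of $(X\sqcup S^4)\times I$, along
$W\subset X$ and $-W\subset S^4$. The new top is $X'$. Each $p$-handle of $W$ gives a
$(p+1)$-handle, and the 0-handle joins $X$ to $S^4$. What remains is an $h$-cobordism from $X$
to $X'$ with $n$ 2-handles and $n$ 3-handles. Its middle level is the sum of $X$ with $n$
sphere bundles over $S^2$, and also such a sum with $X'$. If $X$ is spin, so is the
$h$-cobordism, and all the bundles are trivial. If $X$ is not spin, neither is $X'$, and the
bundles may be taken trivial \cite{Wal64a}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

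We first construct the corks and embed them. Then we treat the case of one 1-handle, the
general case, and the case without blow-ups.

\subsection{The construction}

Fix $n,m\ge1$, and let $\Pi=[0,1]\times[-n-1,n+1]$. Choose a smooth function $f$ on $[0,1]$
with $f(0)=0$ that descends to $-n-1$ and returns to $0$ a total of $m$ times, and then
descends to $f(1)=-(2n+3)/4$. We assume $f'\ne0$ except at the turning points. For
$1\le i,j\le n$ define arcs
\[
a_i=\{y=f(x)+i\},\qquad b_j=\{y=-f(x)-j\}.
\]
They cross where $f=-(i+j)/2$. Put $M_{ij}=1$ if $i+j\le n+1$, and $M_{ij}=0$ otherwise. The
matrix $M$ is unimodular. The arcs $a_i$ and $b_j$ cross $2m+M_{ij}$ times, with algebraic
intersection number $M_{ij}$ for suitable orientations. We call this system of arcs the
\emph{plan} $(n,m)$. A \emph{room} is a component of its complement that misses
$\partial\Pi$. The union of the arcs is connected, so the rooms are disks. The plan $(1,m)$
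has $2m$ rooms in a row; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.92]
\draw (0,-0.9) rectangle (5,0.9);
\draw[thick] plot[domain=0:5,samples=120] (\x,{0.6*cos(180*\x)});
\draw[thick,dashed] plot[domain=0:5,samples=120] (\x,{-0.6*cos(180*\x)});
\foreach \x in {1,2,3,4} {\node at (\x,0) {\scriptsize $-1$};}
\node[left] at (0,0.6) {$a_1$};
\node[left] at (0,-0.6) {$b_1$};
\begin{scope}[shift={(6.6,-0.6)}]
\draw[thick] (0,0)--(0.8,0) (2.2,0)--(5,0);
\draw[thick] (0,0.6)--(0.8,0.6) (2.2,0.6)--(2.8,0.6) (4.2,0.6)--(5,0.6);
\draw[thick] (0,1.2)--(2.8,1.2) (4.2,1.2)--(5,1.2);
\foreach \u/\v in {0/0,2/0.6} {
\begin{scope}[shift={(\u,\v)}]
\draw[thick] (0.8,0) to[out=0,in=180] (1.9,0.3);
\draw[thick] (0.8,0.6) to[out=0,in=180] (1.9,0.3);
\draw[thick] (2.2,0) to[out=180,in=0] (1.1,0.3);
\draw[thick] (2.2,0.6) to[out=180,in=0] (1.1,0.3);
\end{scope}}
\filldraw[fill=white] (-0.1,0.6) ellipse (0.25 and 0.95);
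\filldraw[fill=white] (5.1,0.6) ellipse (0.25 and 0.95);
\node at (1.5,1.45) {$0$};
\end{scope}
\end{tikzpicture}
\caption{Left: the plan $(1,2)$ with the weights that define $T_2$. Right: a Legendrian
Kirby diagram of $T_1$. The diagram of $T_m$ has $2m+1$ strands and $2m$ clasps.}
\label{fig}
\end{figure}

A \emph{weight} $g$ assigns an integer $g(R)$ to every room $R$. Let $Q\to\Pi$ be the
$D^2$-bundle that is trivialized outside a small disk in each room and has relative Euler
number $g(R)$ over the disk in $R$. The total space $Q$ is a 4-ball. With fiber coordinates
$(s,t)$, put
\[
D^A_i=a_i\times\{t=0\},\qquad D^B_j=b_j\times\{s=0\}.
\]
These disks meet transversely, once over each crossing of $a_i$ and $b_j$. Attach 0-framed
2-handles to $Q$ along their boundaries. Call the result $V(g)$, and call the resulting
spheres $A_i$ and $B_j$. We orient them so that $A_i\cdot B_j=M_{ij}$. Let $V_A(g)$ and
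$V_B(g)$ be obtained from $V(g)$ by surgery on $A$ and on $B$.

Let $\Pl\subset V(g)$ consist of the part of $Q$ over a neighborhood of the arcs, together
with the $2n$ handles. It is a regular neighborhood of $A\cup B$, that is, a plumbing, and it
does not depend on $g$. The manifold $V(g)$ is $\Pl$ with one 2-handle for each room $R$. The
attaching circle of this handle does not depend on $g$, and its framing is $g(R)$ relative to
the product framing.

\begin{lemma}\label{lem:model}$ $
\begin{enumerate}
\item The disks $D^A_i$ form a trivial system in $Q$, and so do the disks $D^B_j$.
\item $V_A(g)$ and $V_B(g)$ are contractible. They are 4-balls when $g=0$.
\item If $g$ is constant, then $V(g)$ has an orientation preserving involution that
exchanges $D_i^A$ with $D_i^B$ and $A_i$ with $B_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arcs $a_i$ are disjoint and contractible, so the trivialization of $Q$ over them
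extends over $\Pi$. In this trivialization $Q=\Pi\times D^2$, and $D^A_i$ is the product of
$a_i$ with a diameter. The same argument applies to the $b_j$.

(2) The framings of 2-handles do not affect the homotopy type, so it is enough to treat
$g=0$. Then we may deform $f$, fixing its end values, to a decreasing function. This moves
$A$ and $B$ by isotopies. Afterwards $D_i^A$ meets $D_j^B$ in exactly $M_{ij}$ points. In the
Kirby diagram of $V_A(0)$, the $j$-th 2-handle runs once over each of the 1-handles
$1,\dots,n+1-j$, and over no others. The handles cancel in the order $j=n,n-1,\dots,1$. The
same holds for $V_B(0)$.

(3) Outside the small disks use $(x,y,s,t)\mapsto(x,-y,t,s)$. It reverses the orientations of
both the base and the fiber, so it respects the Euler numbers. It therefore extends over any
two rooms that it exchanges. Over a room that it preserves, write $z=s+it$ and use the
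clutching map $(\theta,z)\mapsto(\theta,e^{\pm ig\theta}z)$. This commutes with
$(\theta,z)\mapsto(-\theta,i\bar z)$, so the involution extends there too. Finally, let it
exchange the 0-framed 2-handles in pairs.
\end{proof}

\begin{definition}
Let $C(n,m,r)=V_A(g)$ for the plan $(n,m)$ and the constant weight $g=-r$. Let $\tau$ be the
restriction of the involution of Lemma~\ref{lem:model}(3) to
$\partial V(g)=\partial C(n,m,r)$.
\end{definition}

By Lemmas~\ref{lem:ball} and~\ref{lem:model}, $C(n,m,r)$ is contractible and has $n$
1-handles and $n$ 2-handles. The involution induces a diffeomorphism $V_B(g)\to V_A(g)$ that
restricts to $\tau$. So replacing $V_A(g)$ by $V_B(g)$ is the twist along $(C(n,m,r),\tau)$,
and this twist is a modification supported in $C(n,m,r)$.

Let $X$ and $X'$ be closed and simply connected. We say that a weight $g$ on a plan is
\emph{realized} for $(X,X')$ if, for some $k$, the manifold $V(g)$ embeds in a closed
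4-manifold in which surgery on $A$ gives $X_{(k)}$ and surgery on $B$ gives $X'_{(k)}$.
Blowing up outside $V(g)$ shows that every larger $k$ then works as well. If the constant
weight $-r$ on the plan $(n,m)$ is realized, then for all large $k$ the manifold $X'_{(k)}$ is
a twist of $X_{(k)}$ along $C(n,m,r)$.

\begin{lemma}\label{lem:lower}
If $g$ is realized and $g'(R)\le g(R)$ for every room $R$, then $g'$ is realized.
\end{lemma}

\begin{proof}
Blow up a point in the core of the handle of a room $R$. The proper transform of the core is
an embedded disk with the same boundary, disjoint from the other cores, and its framing is
lower by one. The point lies outside $\Pl$, so each of the two surgered manifolds is blown up
once. Now repeat.
\end{proof}

\begin{proposition}\label{prop:embed}
If $(X,X')$ has a middle level of size $n$, then for every sufficiently large $m$ some weight
on the plan $(n,m)$ is realized.
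\end{proposition}

\begin{proof}
Let $(Z,A,B)$ be the middle level. By sliding we arrange $A_i\cdot B_j=M_{ij}$. By
Lemma~\ref{lem:finger} we may assume that $Z\setminus(A\cup B)$ is simply connected. A finger
move adds two points to $A_i\cap B_j$. So for any large $m$ we can arrange in addition that
$A_i$ and $B_j$ meet transversely in exactly $2m+M_{ij}$ points, for all $i$ and $j$.

A regular neighborhood of $A\cup B$ is a plumbing of spheres of square zero. It is determined
by the numbers of positive and negative intersection points of each pair of spheres. These
numbers agree with those of the model, so we may identify the neighborhood with $\Pl$.

The manifold $E=Z\setminus\Int\Pl$ is simply connected. Hence the attaching circles of the
room handles bound generically immersed disks in $E$. Remove a small ball around each double
point of the union of these disks. The two sheets meet its boundary in a Hopf link. With either
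orientation, this link bounds two disjoint disks in $\CPb\setminus\Int B^4$, namely two fibers
of that disk bundle. So if there are $k$ double points, the attaching circles bound disjoint
embedded disks in $E\# k\CPb$. The union of $\Pl$ with neighborhoods of these disks is $V(g)$,
where $g$ records their framings. The blow-ups are made outside $\Pl$, so the surgeries on $A$
and $B$ in $Z\# k\CPb$ give $X_{(k)}$ and $X'_{(k)}$.
\end{proof}

To find Stein structures we use a second handle decomposition. Surgery replaces
$\nu A_i=S^2\times D^2$ by $B^3\times S^1$. Call the circles $\{p\}\times S^1$ in
$S^2\times S^1$ \emph{fibers}, and give them the product framing. Let $B_j^\circ$ be the
planar surface $B_j\setminus\Int\nu A$. Its boundary consists of the fibers over the
$N_j=\sum_i(2m+M_{ij})$ points of $A\cap B_j$. Their product framings extend over $B_j^\circ$,
since $B_j$ has square zero. Thus $V_A(g)$ is obtained from $n$ copies of $B^3\times S^1$ by
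attaching the following handles.
\begin{enumerate}
\item[(H1)] A 1-handle along each segment of each $b_j$ between consecutive crossings.
\item[(H2)] A 2-handle for each $j$. Its attaching circle $K_j$ is the band sum of the $N_j$
fibers of $\partial B_j^\circ$, along bands running over the 1-handles (H1). Its framing is
the one induced by $B_j^\circ$.
\item[(H3)] The 2-handles of the rooms.
\end{enumerate}
Let $\gamma$ be one more fiber of the first copy of $B^3\times S^1$, away from all these
handles. It is a 0-framed meridian of $\partial D_1^A$.

\begin{lemma}\label{lem:cork}
Suppose that $C=C(n,m,r)$ is Stein, and that it remains Stein when a 2-handle is attached
along $\gamma$ with framing $-1$. Then $(C,\tau)$ is a cork.
\end{lemma}

\begin{proof}
This is the argument of \cite{AY08}. The curve $\tau(\gamma)$ is a meridian of
$\partial D_1^B$. It bounds the cocore of a 2-handle of $C$, which induces the framing $0$. If
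$\tau$ extended to a diffeomorphism of $C$, then $\gamma$ would also bound a disk inducing the
framing $0$. With the core of the new handle, this disk would form a sphere of square $-1$ in
a Stein domain.
\end{proof}

\subsection{The case of one 1-handle}

Here $n=1$, and we drop the indices $i$ and $j$.

\begin{lemma}\label{lem:shadow}
The manifold $C(1,m,1)$ is $T_m$.
\end{lemma}

\begin{proof}
First take $g=0$. The reflection $s\mapsto-s$ of $D^A$ extends to a reflection of $A$, and so
to one of $B^3$. Write accordingly $B^3=D^2\times I$, with the arc $a$ contained in
$\partial D^2$. The coordinate $s$ also splits an interval factor off the neighborhoods of the
rooms. It does the same for the neighborhood of $B^\circ$, because the $s$-direction along
$D^B$ extends to a nowhere zero normal field on $B$. Therefore $V_A(0)=Y\times I$, where $Y$ is
the union of $D^2\times S^1$, $B^\circ\times I$ and the thickened rooms.

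Let $a'\subset a$ be the subarc from the first crossing to the last. Then $Y$ collapses onto
the polyhedron $K$ formed by the annulus $a'\times S^1$, the surface $B^\circ$ and the rooms.
The surface $B^\circ$ is a sphere with $2m+1$ holes. Its boundary circles are attached to
parallel circles of the annulus, with alternating orientations. The $l$-th room is attached
along an arc of the annulus and an arc of $B^\circ$, both joining the $(l-1)$-st circle to the
$l$-th. Consecutive rooms lie on opposite sides of $a$, so they meet their common circle at
antipodal points. Hence $K\cong\mathcal B_m$. The annulus is the cylinder, $B^\circ$ is the
union of the floors and chimneys, and the rooms are the walls. By (S1) and (S2), $V_A(g)$ has
the shadow $\mathcal B_m$ with gleams $g$ on the walls and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
We know that $T_m=C(1,m,1)$ is a Mazur manifold. The true vertices of $\mathcal B_m$ are the
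points where a wall meets the rim of one of the $2m-1$ inner floors. There are $4m-2$ of them.

Each room is a bigon, so its handle runs once over one 1-handle (H1) and over no other. Cancel
these $2m$ pairs. Each band of the attaching circle (H2) is then pushed across a room into
$S^2\times S^1$. For weight $0$ it would become a flat band in the annulus $a\times S^1$,
joining two consecutive fibers. For weight $-1$ it receives one left-handed full twist.
Consecutive fibers have opposite orientations, so this twist is a clasp with two positive
crossings. Thus $T_m$ has a Kirby diagram with one 1-handle and one 2-handle. The attaching
circle consists of $2m+1$ parallel strands over the 1-handle, with consecutive strands joined
by positive clasps. The framing is $0$, since $B$ has square zero.

Draw each clasp as in Figure~\ref{fig}, with two crossings and one left cusp. Then
\[
tb=4m-2m=2m\ge 2,
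\]
so $T_m$ is Stein. The curve $\gamma$ is one more horizontal strand, with $tb=0$. So
Lemma~\ref{lem:cork} applies, and $(T_m,\tau)$ is a cork. Every diffeomorphism of $S^3$ extends
over any manifold that $S^3$ bounds, by Cerf's theorem. Hence $\partial T_m\not\cong S^3$.
\end{proof}

Proposition~\ref{prop:embed} gives no control on the weights. The next lemma trades large
weights for more storeys. We write a weight on the plan $(1,m)$ as a sequence of $2m$ integers.

\begin{lemma}\label{lem:split}
If $(\dots,u+v,\dots)$ is realized on the plan $(1,m)$, then $(\dots,u,0,v,\dots)$ is realized
on the plan $(1,m+1)$.
\end{lemma}

\begin{proof}
Let $R$ be the room of weight $u+v$. Without changing the trivialization of $Q$ outside $R$, we
can trivialize $Q$ over the complement in $R$ of two small disks, with relative Euler numbers
$u$ and $v$ over these disks. Place the two disks side by side on the $x$-axis. Over an interval
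of the $x$-axis between them, deform $f$ so that $a$ and $b$ acquire two new crossings. The arcs
miss all the small disks during this deformation, so $D^A$ and $D^B$ move by isotopies of $Q$
fixed near their boundaries. We obtain the plan $(1,m+1)$ with the weight
$(\dots,u,0,v,\dots)$. The manifold $V(g)$ is the same, and each of $A$ and $B$ has changed only
by an isotopy. So the two surgered manifolds are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). We may assume $k\ge2$. Then $X_{(k-1)}$ is indefinite, and
\[
X_{(k-1)}\#(S^2\times S^2)\cong X_{(k)}\#\CP
\]
because $X_{(k-1)}$ is not spin \cite{Wal64a}. The same holds for $X'$. By
Lemma~\ref{lem:wall}, the pair $(X_{(k-1)},X'_{(k-1)})$ has a middle level of size one. By
Proposition~\ref{prop:embed} and Lemma~\ref{lem:lower}, some weight with no positive entries is
realized for this pair, and hence for $(X,X')$.

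Apply Lemma~\ref{lem:split} with $v=-1$ until every entry is $0$ or $-1$. Say this happens on
the plan $(1,m_0)$. Further applications with $v=0$ give such a weight on the plan $(1,m)$, for
every $m\ge m_0$. By Lemma~\ref{lem:lower} we can lower the zeros to $-1$. So the constant
weight $-1$ is realized on the plan $(1,m)$, and this is (2).

(2)$\Rightarrow$(3). The twist along $T_m$ is a modification supported in $T_m$.

(3)$\Rightarrow$(1). Apply Lemma~\ref{lem:converse} and blow up once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For simply connected elliptic surfaces \cite{Moi77} and complete intersections \cite{MM80}, the
manifold $X\#\CP$ is a connected sum of copies of $\CP$ and $\CPb$. Also $E(q)_K$ and $E(q)$
become diffeomorphic after one stabilization \cite{Akb02,Auc03,BS13}. So in all cases $X$ and
$b^+(X)\CP\# b^-(X)\CPb$ satisfy condition (1) of Theorem~\ref{thm:main}.
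\end{proof}

\subsection{The case of several 1-handles}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) We use the handles (H1)--(H3). In each copy of $B^3\times S^1$, draw the fibers of
$\partial B_j^\circ$ and the fiber $\gamma$ as parallel horizontal strands. Their contact
framings are their product framings. Attach the 1-handles (H1) as Weinstein handles, and form
$K_j$ by Legendrian connected sums across them. In a front, such a sum opens one right cusp and
one left cusp into the handle. So it raises the contact framing by one, relative to the framing
induced by the surface. There are $N_j-1$ sums. Hence the handle along $K_j$ has framing
$tb-(N_j-1)$, which is at most $tb-1$ since $N_j\ge2$.

Now take any Legendrian approximations of the attaching circles of the room handles. If $r$ is
large, their framings $-r$ are also at most $tb-1$. Since $\gamma$ has $tb=0$,
Lemma~\ref{lem:cork} applies.

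(2) By Lemma~\ref{lem:wall}, $(X,X')$ has a middle level of some size $n$. For large $m$,
Proposition~\ref{prop:embed} gives a realized weight $g$ on the plan $(n,m)$. By
Lemma~\ref{lem:lower}, the constant weight $-r$ is realized as soon as $-r\le\min g$.

(3) Suppose $X_{(k)}\# n\CP\cong X'_{(k)}\# n\CP$. We may assume $k>n$. Then $X_{(k-n)}$ is
indefinite, and
\[
X_{(k-n)}\# n(S^2\times S^2)\cong X'_{(k-n)}\# n(S^2\times S^2).
\]
Lemma~\ref{lem:wall} gives a middle level of size $n$, and the proof of (2) shows that $n$ has
the stated property. That property gives a modification supported in $C(n,m,r)$, which has $n$
1-handles and no 3-handles. Finally, such a modification gives the diffeomorphism we started
from, by Lemma~\ref{lem:converse} and one more blow-up.
\end{proof}

\subsection{The case without blow-ups}

We first show that the corks above do need the blow-ups. The idea of playing the two
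orientations against each other is in the spirit of \cite{Lad23}.

\begin{proposition}\label{prop:needed}
There is an exotic pair of closed simply connected 4-manifolds that is not related by a twist
along any $C(n,m,r)$, with either orientation.
\end{proposition}

\begin{proof}
Suppose that $X'$ is a twist of $X$ along $C(n,m,r)$. Argue as in Lemma~\ref{lem:lower}, but
with $\CP$ in place of $\CPb$. This raises all the weights to $0$, at the cost of some number
$\ell$ of summands $\CP$. Since $V_A(0)$ and $V_B(0)$ are 4-balls, we get
$X\#\ell\CP\cong X'\#\ell\CP$.

Take a simply connected complex surface of positive signature with $b^+>1$ \cite{MT87}, and
blow it up to a surface $X$ of signature zero. Let $X'=-X$. The two manifolds have the same odd
intersection form, so they are homeomorphic \cite{Fre82}. The manifold $X'$ has a $\CP$
summand, and the other summand has $b^+>0$. So every blow-up of $X'$ has zero Seiberg--Witten
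invariant, while no blow-up of $X$ does. Thus $X\#\ell\CPb\not\cong X'\#\ell\CPb$ for all
$\ell\ge0$. Reversing orientations gives $X'\#\ell\CP\not\cong X\#\ell\CP$. Hence neither
manifold is a twist of the other along $C(n,m,r)$. A twist from $X$ to $X'$ along $-C(n,m,r)$
would be a twist from $X'$ to $X$ along $C(n,m,r)$, so it is excluded too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noblowup}]
The ``if'' part is Lemma~\ref{lem:converse}. For the other direction, Lemma~\ref{lem:wall} gives
a middle level $(Z,A,B)$ with $Z=X\#(S^2\times S^2)$, $A=S^2\times\{pt\}$ and $A\cdot B=\pm1$.
We shall find a ball $Q$ as in Lemma~\ref{lem:ball} such that $A\cap Q$ is trivial and
$\pi_1(Q\setminus B)\cong\Z$.

\smallskip\noindent
\emph{Step 1: normal form.} Add a 0-framed Hopf link to a Kirby diagram of $X$ without
1-handles. This gives a Kirby diagram $\mathcal K\subset S^3$ of $Z$. The sphere $A$ is the union
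of a trivial disk in the 0-handle and the core of the handle attached along one component $L_A$
of the Hopf link.

By \cite{HKM20} we can isotope $B$ into banded unlink position with respect to $\mathcal K$.
Thus there are an unlink $L$ and bands attached to $L$, all disjoint from $\mathcal K$, with the
following properties. The minima of $B$ are disks bounded by $L$, in a level of the 0-handle.
The saddles are the bands, in a higher level of the 0-handle. The maxima are disks in a level
above all the 2-handles. Between these levels $B$ is vertical. We place the minimum of $A$ below
the minima of $B$. Then $A$ meets $B$ only at the points where $L_A$ pierces the disks bounded
by $L$.

Since $B$ is connected, we can choose bands that join the components of $L$ in a tree. Call them
the \emph{tree bands}. Orient $L$ using $B$, and let $\mu_1,\dots,\mu_p$ be meridians of $L$ that
freely generate $F=\pi_1(S^3\setminus L)$. The core of a band $v$ from the $i$-th component to
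the $j$-th determines an element $w_v\in F$, and the band imposes the relation
$\mu_i=w_v\mu_jw_v^{-1}$. The group $\pi_1(Z\setminus B)$ is the quotient of $F$ by these
relations and by the components of $\mathcal K$. This group is trivial.

\smallskip\noindent
\emph{Step 2: making $w_v=1$ for the tree bands.} Next to each tree band add a parallel band,
together with a new maximum capping the small circle between the two. This is an isotopy of $B$,
and the new band imposes the same relation as the old one. So now the components of $\mathcal K$
and the relators of the bands outside the tree normally generate $F$. We keep all of these fixed.

A tree band $v$ can be slid over a component of $\mathcal K$. It can also be passed lengthwise
through a band outside the tree, by a band swim. Both moves are isotopies of $B$, and they
preserve banded unlink position \cite{HKM20}. Performed along a suitable path, such a move
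multiplies $w_v$ by any prescribed conjugate of the corresponding relator or of its inverse. It
changes no other band. After finitely many moves, $w_v=1$ for every tree band $v$.

\smallskip\noindent
\emph{Step 3: the ball.} Put the tree bands in a level below the other bands. Let $Q$ be the part
of the 0-handle lying below a level in between. Then $Q$ is a ball containing $A\cap B$, and
$A\cap Q$ is a trivial disk. The surface $B\cap Q$ consists of the minima joined by the tree
bands, so it is a disk. Its group is generated by $\mu_1,\dots,\mu_p$, with one relation
$\mu_i=\mu_j$ for each edge of the tree. Hence $\pi_1(Q\setminus B)\cong\Z$.

By Lemma~\ref{lem:ball}, $X'\cong(X\setminus\Int V_A)\cup V_B$ and $V_B\cup-V_A\cong S^4$. Each
of $V_A$ and $V_B$ is obtained from a homology circle with fundamental group $\Z$ by attaching
one 2-handle. The attaching circle represents a generator, because $A\cdot B=\pm1$. So both
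manifolds are contractible, and $V_A$ is a Mazur manifold.

If $\partial V_A$ were $S^3$, then $V_A$ would be a ball. Its complement $V_B$ in $S^4$ would be
a ball too, and we would get $X'\cong X$. Therefore $V_A$ is of Mazur type.
\end{proof}

\begin{remark}
In this proof $V_B$ is the exterior of a ribbon disk with one 2-handle attached. We do not know
whether it can also be made a Mazur manifold without blowing up. We also do not know whether the
number of storeys in Theorem~\ref{thm:main} can be bounded independently of the pair.
\end{remark}

\end{document}
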